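\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Attaching maps in Lefschetz's theorem for arbitrary complex hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[subsection]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\nbc}{\mathsf{nbc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
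\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\owari}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Up to homotopy, the complement of a complex hyperplane arrangement is
built from a generic hyperplane section by adding top-dimensional cells.
Yoshinaga described these cells, and their boundaries with local
coefficients, for arrangements defined over the real numbers. We give
such a description for every complex arrangement and every generic flag.
The cells are indexed by the sets without broken circuits. A single pivot
rule gives their attaching maps, both to the hyperplane section and to
the lower skeleton of a minimal CW-complex, and it gives the twisted
boundary map as a signed sum over lattice walks. For real arrangements we
recover Yoshinaga's cells, and we evaluate his degree map in closed form.\\
{\bf MSC-class}: 32S22 (Primary) 52C35, 57Q70, 55N25 (Secondary)\\
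{\bf Keywords}: Arrangements, Minimal CW-complex, Attaching maps, Local systems.
\end{abstract}

\section{Introduction}

Lefschetz's theorem on hyperplane sections takes a particularly sharp form
for arrangements. Let $\calA=\{H_1,\ldots,H_n\}$ be an arrangement of affine
hyperplanes in $\bbC^\ell$ with complement $\M$. Let
$\calF^0\subset\cdots\subset\calF^\ell=\bbC^\ell$ be a generic flag, and
put $\M^k=\M\cap\calF^k$.

\begin{Thm}
{\normalfont\bf (\cite{dp}, \cite{ran})}
Up to homotopy, $\M^k$ is obtained from $\M^{k-1}$ by attaching exactly
$b_k(\M)$ cells of dimension $k$. Consequently $\M$ is homotopy equivalent
to a minimal {\rm CW}-complex, that is, one with $b_k(\M)$ cells in each
dimension $k$.
\end{Thm}

For a local system $\calL$ on $\M$, the groups
$\calC_k=H_k(\M^k,\M^{k-1};\calL)$ form the twisted minimal chain complex,
which computes $H_*(\M;\calL)$ and goes back to Cohen \cite{coh}. The
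theorem gives the size of this complex. It does not give the attaching
maps or the boundary map $\partial:\calC_k\to\calC_{k-1}$.

When $\calA$ and $\calF$ are real, Yoshinaga \cite{yos} constructed the
cells from chambers and found a formula for $\partial$. His cells are
attached to the section $\M^{k-1}$, not to a minimal complex, and his formula
involves the degrees $\deg(C,C')$ of certain Gauss maps. Other explicit
minimal complexes were obtained from the Salvetti complex by
Salvetti and Settepanella \cite{ss}, Delucchi \cite{del}, and Lofano and
Paolini \cite{lp}. All these constructions need the real structure. For
complex arrangements with $\ell=2$, the attaching maps are given by braid
monodromy \cite{lib, arv, cs}. In arbitrary dimension, Adiprasito \cite{adi}
proved that the Bj\"orner--Ziegler complexes \cite{bz} of complex
arrangements, and even of $2$-arrangements, admit perfect discrete Morse
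functions. That is an existence theorem, and an explicit picture of the
attaching maps is named there as a motivation. To our knowledge no such
picture has been available for general complex arrangements with $\ell\geq3$.

The purpose of this paper is to remove the hypothesis that $\calA$ is real.
We define a subcomplex $Q$ of a cubical $n$-torus, whose cubes are vectors
$c\in(\bbZ/8)^n$. Each cube has a point $p(c)\in\M$, the solution of a
linear program. A pivot rule (Definition \ref{def:pivot}) changes one entry
of $c$ by $\pm1$, unless $c$ is one of the cubes $c_I$ associated with the
sets $I$ without broken circuits.

\begin{Thm}
\label{thm:main}
Let $\calA$ be any complex affine arrangement and $\calF$ any generic flag.
Let $\kappa:Q\to Q$ be the map {\normalfont(\ref{eq:kappa})} determined by
the pivot rule, and $\iota:Q\to\M$ the piecewise linear extension of
$c\mapsto p(c)$.
\begin{itemize}
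\item[{\normalfont(i)}] There is a minimal {\rm CW}-complex $X$ with cells
$c_I$ whose $k$-skeleton is homotopy equivalent to $\M^k$, compatibly for
all $k$. The attaching map of $c_I$ is $\kappa^N|_{\partial c_I}$ for $N\gg0$.
\item[{\normalfont(ii)}] Up to homotopy, $\M^k$ is obtained from
$\M^{k-1}$ by attaching cells $\sigma_I$ with $|I|=k$. The attaching map
sends $x\in\partial c_I$ to $\iota(\kappa^N(x))$, where $\kappa^N(x)$ is the
first iterate lying in a cube $c$ with $p(c)\in\calF^{k-1}$.
\item[{\normalfont(iii)}] For every local system $\calL$,
$$
\partial(a\otimes[\sigma_I])=\sum_{|J|=k-1}\ \sum_{\gamma:I\to J}
\sign(\gamma)\,\calL_\gamma(a)\otimes[\sigma_J].
$$
Here $\gamma$ runs over the pivot walks from $c_I$ to $c_J$, and
$\calL_\gamma$ is parallel transport along the broken line through the
points $p(c)$, $c\in\gamma$.
\item[{\normalfont(iv)}] If $\calA$ and $\calF$ are given by real equations,
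the $\sigma_I$ are the cells of {\normalfont\cite{yos}}, up to homotopy and
orientation.
\end{itemize}
\end{Thm}

In \S\ref{sec:comb} we surround $H_i$ by a tube of radius $\eps^i$ and
order the points of $\bbC^\ell$ by means of the flag. The different radii
are what makes broken circuits appear. The complex $Q$ is introduced in
\S\ref{sec:cube}. It is a nerve version of the stratification by the signs
of real and imaginary parts in \cite{bz}.

The main step is \S\ref{sec:morse}, where we state the pivot rule and find
its critical cubes. Discrete Morse functions coming from convex
minimization occur in \cite{be} and, for real arrangements, in \cite{lp}.
The choice of a least index is modelled on Bland's rule \cite{bla}, and the
radii $\eps^i$ on the lexicographic perturbation of linear programming.
Parts (i) and (ii) are proved in \S\ref{sec:cells} and part (iii) in
\S\ref{sec:twist}. The passage from a matching to cells and to a sum over
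paths follows Forman \cite{for}.

In \S\ref{sec:real} we prove (iv) and show that $\deg(C,C')$ is an
alternating count of faces (Theorem \ref{thm:deg}). We also deduce from a
theorem of Rybnikov that the two-term shape of Yoshinaga's formula cannot
persist for all complex arrangements. The appendix gives the resulting
presentation of $\pi_1(\M)$.

\section{Combinatorics of arrangements}
\label{sec:comb}

\subsection{Broken circuits and generic flags}

Fix affine equations $\alpha_i$ of the $H_i$. For
$I\subset[n]=\{1,\ldots,n\}$ put $H_I=\bigcap_{i\in I}H_i$ and
$I_{>j}=\{i\in I\mid i>j\}$. The set $I$ is {\it independent} if $H_I$ is
nonempty of codimension $|I|$. Equivalently, the functions $1$ and
$\alpha_i$ $(i\in I)$ are linearly independent. An independent set $I$ has
{\it no broken circuit} if $H_j\not\supset H_{I_{>j}}$ for all $j\in[n]$. We
write $\nbc$ for the family of these sets and $\nbc_k$ for those of size
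$k$. It is classical that $|\nbc_k|=b_k(\M)$ \cite[Chapters 3 and 5]{ot}.

A flag $\calF$ of complex affine subspaces with $\dim\calF^k=k$ is {\it generic}
if, for every independent $I$, the intersection $H_I\cap\calF^k$ is empty for
$k<|I|$ and has dimension $k-|I|$ otherwise. Choose coordinates with
$\calF^k=\{z_{k+1}=\cdots=z_\ell=0\}$.

Let $I$ be independent of size $k$. Then $H_I\cap\calF^k$ is a point
$v_I$, and $(\alpha_i)_{i\in I}$ is a coordinate system on $\calF^k$. For
$k\geq1$ write
$$
z_k=z_k(v_I)+\sum_{i\in I}u_{I,i}\,\alpha_i\qquad\mbox{on }\calF^k .
$$
Genericity for $I$ gives $z_k(v_I)\neq0$, and genericity for
$I\setminus\{i\}$ gives $u_{I,i}\neq0$. We multiply the $z_k$, and then the
$\alpha_i$, by complex numbers of modulus one so that
\begin{equation}
\label{eq:normal}
\re z_k(v_I)\neq0,\qquad |\re u_{I,i}|\neq|\im u_{I,i}|
\end{equation}
for all $I$ and $i$. This changes neither $\calA$ nor $\calF$. Real
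equations and real coordinates already satisfy (\ref{eq:normal}).

Let $h_I=\pm\re z_k$, with the sign making $h_I(v_I)>0$. On $\calF^k$ we have
\begin{equation}
\label{eq:h}
h_I=h_I(v_I)+\sum_{i\in I}\lambda_{I,i}(\alpha_i),\qquad
\lambda_{I,i}(w)=\pm\re(u_{I,i}w).
\end{equation}
Put $\zeta=e^{\pi\ii/4}$. By (\ref{eq:normal}), among the even
$s\in\bbZ/8$ there is exactly one for which $\lambda_{I,i}(\zeta^s)$ is
largest. We denote it by $m_{I,i}$.

\subsection{Tubes}

For $w\in\bbC$ put $\|w\|=|\re w|+|\im w|$. For $\eps>0$ define
$$
\M_\eps=\{z\mid \|\alpha_i(z)\|\geq\eps^i\mbox{ for all }i\},\qquad
T(z)=\{i\mid \|\alpha_i(z)\|=\eps^i\}.
$$

\begin{Lemma}
\label{lem:tube}
The following hold for all sufficiently small $\eps$.
\begin{itemize}
\item[{\normalfont(i)}] If $z\in\M_\eps$, then $T(z)\in\nbc$.
\item[{\normalfont(ii)}] Let $I\in\nbc_k$, and let $z\in\calF^k$ satisfy
$I\subset T(z)$. Then $z\in\M_\eps$ and $T(z)=I$. If $k\geq1$, then also
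$h_I(z)>0$.
\end{itemize}
\end{Lemma}

\pf
We use only finitely many linear relations, which may be fixed in advance.
Suppose $I\subset T(z)$. In an expression
$a_0+\sum_{i\in I}a_i\alpha_i(z)$, the first term with a nonzero
coefficient dominates the others as $\eps\to0$.

(i) By this remark $I=T(z)$ is independent. If $H_j\supset H_{I_{>j}}$, then
$\alpha_j$ is a linear combination of the $\alpha_i$ with $i\in I_{>j}$. So
$\alpha_j(z)=O(\eps^{j+1})$, contrary to $z\in\M_\eps$.

(ii) We have $z=v_I+O(\eps)$, whence $h_I(z)>0$. Let $j\notin I$. If
$H_j\not\supset H_I$, then $\alpha_j(v_I)\neq0$ by genericity. Otherwise
$\alpha_j=\sum_{i\in I}a_i\alpha_i$, and the least $i$ with $a_i\neq0$ is
smaller than $j$ because $I\in\nbc$. In both cases
$\|\alpha_j(z)\|>\eps^j$.
\owari

For $I\in\nbc_k$ let $p_I$ be the point of $\calF^k$ with
$$
\alpha_i(p_I)=\eps^i\zeta^{m_{I,i}}\qquad(i\in I).
$$
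By the lemma, $p_I\in\M_\eps$ and $T(p_I)=I$.

\subsection{Lowest points}

Put
$$
\nu(z)=(|\re z_\ell|,|\im z_\ell|,\ldots,|\re z_1|,|\im z_1|).
$$
We say that $w$ is {\it lower} than $z$ if $\nu(w)<\nu(z)$ in the
lexicographic order. Every point of $\calF^k$ is lower than every point
outside $\calF^k$.

\begin{Lemma}
\label{lem:low}
\begin{itemize}
\item[{\normalfont(i)}] A nonempty closed convex polyhedron
$P\subset\bbC^\ell$ has a unique lowest point $\min P$.
\item[{\normalfont(ii)}] The set of points lower than $p$ is convex. If it
contains $w$, it contains the half-open segment $(p,w]$.
\end{itemize}
\end{Lemma}

\pf
(i) The image of $P$ under $\re z_\ell$ is a closed interval, which has a
unique point nearest to $0$. Pass to the fiber over that point and continue
with the next real coordinate.

(ii) The inequality $\nu((1-t)z+tw)\leq(1-t)\nu(z)+t\nu(w)$, $0\leq t\leq1$,
holds entry by entry. Hence it holds lexicographically.
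\owari

By (ii), $\min P$ does not change if we drop defining conditions of $P$
that hold in a whole neighborhood of $\min P$.

\section{A cubical model of the complement}
\label{sec:cube}

\subsection{Quadrants and cubes}

For even $s\in\bbZ/8$ let $K_s$ be the ray $\bbR_{>0}\zeta^s$. For odd $s$
let $K_s$ be the closed quadrant between $K_{s-1}$ and $K_{s+1}$, with the
origin removed. For $c\in(\bbZ/8)^n$ put
$$
U_c=\{z\mid\alpha_i(z)\in K_{c_i}\mbox{ for all }i\}.
$$
This set is convex and is a closed subset of $\M$.

Subdivide the circle $\bbR/8\bbZ$ at the odd integers, and give
$\bbT=(\bbR/8\bbZ)^n$ the product cell structure. We name each closed cube of
$\bbT$ by its center $c\in(\bbZ/8)^n$. Its dimension is the number of even
entries of $c$, and its facets are the cubes $c\pm e_j$ with $c_j$ even. If
$d$ is a face of $c$, then $U_d\supset U_c$. Hence
$$
Q^k=\{c\mid U_c\cap\calF^k\neq\emptyset\},\qquad Q=Q^\ell,
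$$
are subcomplexes of $\bbT$. Note that $Q^k$ is not the $k$-skeleton of $Q$.

By the {\it $i$-th condition} of $c$ we mean
``$\alpha_i(z)\in K_{c_i}$ and $\|\alpha_i(z)\|\geq\eps^i$''. For
$S\subset[n]$ let $P_c(S)$ be the set of points satisfying the $i$-th
condition for all $i\in S$, and put $P_c=P_c([n])=U_c\cap\M_\eps$. Since
$\|\cdot\|$ is linear on each $K_s$, these sets are closed convex polyhedra.

From now on $\eps$ is so small that Lemma \ref{lem:tube} holds and that
$P_c\cap\calF^k\neq\emptyset$ for all $k$ and all $c\in Q^k$. For $c\in Q$
define
$$
p(c)=\min P_c .
$$
Then $c\in Q^k$ if and only if $p(c)\in\calF^k$.

\subsection{The map to the complement}

Let $\iota:Q\to\bbC^\ell$ send the center of $c$ to $p(c)$ and be affine on
the simplices of the barycentric subdivision. Such a simplex is a chain of
cubes. If $d$ is its smallest member, then its image lies in the convex set
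$P_d$. Thus $\iota(Q^k)\subset\M^k$.

\begin{Prop}
\label{prop:model}
The map $\iota:Q^k\to\M^k$ is a homotopy equivalence for every $k$.
\end{Prop}

\pf
We use the gluing theorem \cite[\S7.5]{bro} in the following form. Let two
complexes be covered by finite families of subcomplexes with the same index
set. A map that restricts to a homotopy equivalence between all
corresponding intersections is a homotopy equivalence.

For $c\in Q^k$ let $N(c)$ be the union of the barycentric simplices of $Q^k$
all of whose members have $c$ as a face. It is a cone, and
$\iota(N(c))\subset U_c\cap\calF^k$. As $v$ runs over the vertices of $Q^k$,
the $N(v)$ cover $Q^k$ and the $U_v\cap\calF^k$ cover $\M^k$. The latter are
closed polyhedral subsets, hence subcomplexes of a triangulation of $\M^k$.

Consider a nonempty set of vertices. If no cube of $\bbT$ contains it, then
two opposite quadrants occur in some coordinate, and both intersections are
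empty. Otherwise let $c$ be the smallest cube containing it. If
$c\notin Q^k$, both intersections are again empty. If $c\in Q^k$, they are
the contractible sets $N(c)$ and $U_c\cap\calF^k$.
\owari

\section{Discrete Morse theory on the model}
\label{sec:morse}

\subsection{The pivot rule}

Let $p\in\M_\eps$ and $I=T(p)$. Define $\beta(p)\in(\bbZ/8)^n$ as follows.
For $i\in I$ put $\beta_i=m_{I,i}$. For $j\notin I$ let $\beta_j$ be the odd
number with
$$
(\beta_j-1)\pi/4\leq\arg\alpha_j(p)<(\beta_j+1)\pi/4 .
$$
Put also
$$
W(p)=\{j\notin I\mid\alpha_j(p)\in\bbR\cup\ii\,\bbR\}.
$$
The rule drops the conditions indexed by $W(p)$ one at a time, and looks for
the first moment at which the lowest point moves.

\begin{Def}
\label{def:pivot}
\normalfont
Let $c\in Q$, $p=p(c)$, $I=T(p)$, $W=W(p)$ and $\beta=\beta(p)$. For
$j\in W$ put $q_j=\min P_c(I\cup W_{>j})$.
\begin{itemize}
\item[(a)] Suppose that $q_j\neq p$ for some $j\in W$, and take the least such
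$j$. Let $s$ be the even number with $\alpha_j(p)\in K_s$, and let $\eta$ be
the sign of $\im(\alpha_j(q_j)/\alpha_j(p))$. Define $c^*$ by exchanging the
values $s$ and $s-\eta$ in the $j$-th entry of $c$.
\item[(b)] Suppose that (a) does not apply and $c\neq\beta$. Take the least
$j$ with $c_j\neq\beta_j$. Define $c^*$ by making the exchange
$\beta_j+1\leftrightarrow\beta_j+2$ or $\beta_j-1\leftrightarrow\beta_j-2$ in
the $j$-th entry of $c$.
\item[(c)] In the remaining case $c$ is {\it critical}.
\end{itemize}
In cases (a) and (b) we call $c^*$ the {\it partner} of $c$ and write
$j(c)=j$. For critical $c$ we put $j(c)=n+1$.
\end{Def}

We must check that the exchanges make sense. The conditions with index
outside $I\cup W$ hold near $p$. Hence
\begin{equation}
\label{eq:local}
p=\min P_c(I\cup W).
\end{equation}
It follows that (a) fails to apply exactly when $p=\min P_c(I)$.

\begin{Lemma}
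\label{lem:corner}
Suppose that $p=\min P_c(I)$, and put $k=|I|$. Then $p\in\calF^k$. For each
$i\in I$, one of the following holds.
\begin{itemize}
\item[{\normalfont(1)}] $\alpha_i(p)\in K_{\beta_i}$ and $c_i=\beta_i$.
\item[{\normalfont(2)}] For some $\eta=\pm1$ we have
$\alpha_i(p)\in K_{\beta_i+2\eta}$ and
$c_i\in\{\beta_i+\eta,\beta_i+2\eta\}$. Exchanging these two values of $c_i$
does not change $\min P_c(I)$.
\end{itemize}
\end{Lemma}

\pf
By Lemma \ref{lem:tube} (i), $I\in\nbc_k$. In the coordinates
$(\alpha_i)_{i\in I}$, the set $P_c(I)\cap\calF^k$ is the product of the
sets $\{w\in K_{c_i}\mid\|w\|\geq\eps^i\}$. It is nonempty, so
$p\in\calF^k$. Let $k\geq1$. The point $p$ minimizes $|h_I|$ on this
product, and $h_I(p)>0$ by Lemma \ref{lem:tube} (ii). The product is
connected, so $h_I$ is positive on it and $p$ minimizes $h_I$. By
(\ref{eq:h}), $\alpha_i(p)$ minimizes $\lambda_{I,i}$ on the $i$-th factor.

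Rotate this factor so that $\beta_i=0$. Then
$\lambda_{I,i}(x+\ii y)=ax+by$ with $a>|b|$. For $c_i=3,4,5$ this function
is unbounded below, so these values do not occur. The value $c_i=0$ gives
(1). On the quadrant $K_1$, replacing $(x,y)$ by $(0,x+y)$ preserves the norm,
and it strictly decreases the function if $x>0$. Hence the factors for $c_i=1$
and $c_i=2$ have the same minimizers, all lying on $K_2$. The two choices of
$c_i$ therefore give the same set of minimizers of $h_I$, and the same
lowest point. The values $c_i=-1,-2$ are treated in the same way.
\owari

\begin{Prop}
\label{prop:pair}
If $c$ is not critical, then $c^*$ is a well-defined cube of $Q$, and one of
$c,c^*$ is a facet of the other. They fall under the same case of the rule,
and
$$
p(c^*)=p(c),\qquad j(c^*)=j(c),\qquad c^{**}=c.
$$
\end{Prop}

\pf
Consider case (a). Since $\alpha_j(p)\in K_s$, we have
$c_j\in\{s-1,s,s+1\}$. Put $y=\im(\alpha_j/\alpha_j(p))$. This is a real affine
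function vanishing at $p$. For the three values of $c_j$, the $j$-th
condition implies $y\leq0$, $y=0$, $y\geq0$ respectively, and near $p$ it
is equivalent to that relation.

Let $E$ be the set of points of $P_c(I\cup W_{>j})$ lower than $p$. It
contains $q_j$. By Lemma \ref{lem:low} it is convex, and it contains $(p,w]$
whenever it contains $w$. By (\ref{eq:local}) and the minimality of $j$, no
point of $E$ satisfies the $j$-th condition of $c$. If $y(w)=0$ for some
$w\in E$, the points of $(p,w]$ near $p$ would satisfy that condition. So $y$
has a constant nonzero sign on $E$, namely $\eta$. The same argument with
$w=q_j$ shows that $c_j\neq s+\eta$. Thus $c^*$ is defined, and
$p\in P_{c^*}$.

Both values $s$ and $s-\eta$ force $\eta y\leq0$, which excludes $E$. So
$P_{c^*}(I\cup\{j\}\cup W_{>j})$ has no point lower than $p$. Hence
$p(c^*)=p$, and no index smaller than $j$ qualifies in (a) for $c^*$. The
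point $q_j$ is the same for $c$ and $c^*$, so $j(c^*)=j$ and $c^{**}=c$.

In case (b) we have $j\in I\cup W$, since the other entries of $c$ agree
with those of $\beta$. If $j\in W$, then $\alpha_j(p)\in K_{\beta_j-1}$, so
$c_j\in\{\beta_j-1,\beta_j-2\}$. If $j\in I$, we are in case (2) of Lemma
\ref{lem:corner}. Either way $c^*$ is defined, $p\in P_{c^*}$ and
$\min P_{c^*}(I)=p$. The assertions follow.
\owari

\subsection{Critical cubes}

\begin{Thm}
\label{thm:crit}
The critical cubes are the cubes $c_I=\beta(p_I)$ with $I\in\nbc$. We have
$p(c_I)=p_I$ and $\dim c_I=|I|$. Moreover $c_I\in Q^k$ if and only if
$|I|\leq k$.
\end{Thm}

\pf
Let $c$ be critical, $p=p(c)$ and $I=T(p)$. Then $I\in\nbc$, and
$p\in\calF^{|I|}$ by Lemma \ref{lem:corner}. For $i\in I$ the number
$\alpha_i(p)$ has norm $\eps^i$ and lies on $K_{m_{I,i}}$. Hence $p=p_I$ and
$c=c_I$.

Conversely, let $I\in\nbc$. Then $p_I\in P_{c_I}$ and $T(p_I)=I$. Each
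$\lambda_{I,i}$ is positive on the ray $K_{m_{I,i}}$, so (\ref{eq:h}) gives
$p_I=\min P_{c_I}(I)$. (For $I=\emptyset$ this says that the origin is the
lowest point of $\bbC^\ell$.) Thus $p(c_I)=p_I$ and $c_I$ is critical. The
even entries of $c_I$ are those indexed by $I$. Finally
$p_I\in\calF^{|I|}$, and $p_I\notin\calF^{|I|-1}$ for $I\neq\emptyset$
because $h_I(p_I)>0$.
\owari

\subsection{A height function}

Put $\rho(c)=j(c)$ in case (a), and $\rho(c)=2n+2-j(c)$ in cases (b) and (c).
Let $e(c)$ be the number of even entries of $c$ in positions other than
$j(c)$. The {\it height} of $c$ is
$$
\omega(c)=\bigl(\nu(p(c)),\ \rho(c),\ e(c)\bigr),
$$
ordered lexicographically. Partners have the same height by Proposition
\ref{prop:pair}.

\begin{Lemma}
\label{lem:height}
If $d$ is a proper face of $c$ and is not its partner, then
$\omega(d)<\omega(c)$.
\end{Lemma}

\pf
We have $P_d(S)\supset P_c(S)$ for all $S$. So either $p(d)$ is lower than
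$p(c)$, and we are done, or $p(d)=p(c)$. In the latter case $I$, $W$ and
$\beta$ are the same for the two cubes.

Suppose $c$ falls under (a). The inclusions show that so does $d$, with
$j(d)\leq j(c)$. If equality holds, the set $E$ in the proof of Proposition
\ref{prop:pair} for $d$ contains the one for $c$, so the signs $\eta$ agree.
If only $d$ falls under (a), then $\rho(d)\leq n<\rho(c)$. Suppose neither
does. Then $c_i=\beta_i$ implies $d_i=\beta_i$. For $i\notin I$ this holds
because $\beta_i$ is odd, and for $i\in I$ it holds by Lemma
\ref{lem:corner}. So $j(d)\geq j(c)$.

In all cases $\rho(d)\leq\rho(c)$. Assume equality, so that $j(d)=j(c)$.
Clearly $e(d)\leq e(c)$. If $e(d)=e(c)$, then $c$ and $d$ differ only in
position $j(c)$. Their entries there belong to the same exchanged pair of
values, so $d=c^*$, which was excluded.
\owari

\section{Construction of the cells}
\label{sec:cells}

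\subsection{The minimal CW-complex}

Let $c$ and $d=c+\delta e_j$ be partners, where $c_j$ is even and
$\delta=\pm1$. Write the points of the cube $c$ as $c+y$, where
$|y_i|\leq1$ for $c_i$ even and $y_i=0$ otherwise. Radial projection from
$c+2\delta e_j$ onto the union of the facets other than $d$ is given by
\begin{equation}
\label{eq:kappa}
\begin{split}
\kappa(c+y)&=c+2\delta e_j+t\,(y-2\delta e_j),\\
t&=\min\Bigl\{\frac{3}{2-\delta y_j},\ \frac1{|y_i|}\ (i\neq j,\ y_i\neq0)\Bigr\}.
\end{split}
\end{equation}
Define $\kappa:Q\to Q$ by this formula on the relative interiors of $c$ and $d$,
for all pairs of partners, and as the identity on the relative interiors of the
critical cubes. The map $\kappa$ need not be continuous. By Lemma
\ref{lem:height}, it sends each point that it moves into an open cube of smaller
height. So $\kappa^N(x)$ is independent of $N$ once $N$ exceeds the number of
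cubes. We denote this point by $r(x)$. It lies in an open critical cube.

\begin{Thm}
\label{thm:cw}
There is a minimal {\rm CW}-complex $X$ whose open cells are the open cubes
$c_I$, $I\in\nbc$, and whose characteristic maps are $r|_{c_I}$. The map
$r:Q\to X$ is continuous and cellular. For every $k$ it restricts to a
homotopy equivalence from $Q^k$ to the $k$-skeleton $X^k$.
\end{Thm}

\pf
Add the cubes of $Q$ in order of increasing height, adding partners
together. By Lemma \ref{lem:height}, each stage $Y$ is a subcomplex. We
construct by induction a CW-complex $X_Y$ for which $r:Y\to X_Y$ is a
cellular homotopy equivalence.

When partners $c\supset d$ are added, all other proper faces of $c$ are
already in $Y$. Formula (\ref{eq:kappa}), extended by the identity of $Y$, is a
deformation retraction $Y\cup c\to Y$, and it preserves skeleta. The new
map $r$ is this retraction followed by the old one.

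When a critical cube $c_I$ is added, we attach a cell to $X_Y$ by
$r|_{\partial c_I}$. The extension of $r$ by the characteristic map is a
homotopy equivalence by \cite[Lemma 3.7]{mil}.

Each $Q^k$ occurs as a stage, because $c\in Q^k$ means
$p(c)\in\calF^k$. By Theorem \ref{thm:crit}, the cells present at that stage
are those of dimension at most $k$. The number of $k$-cells is
$|\nbc_k|=b_k(\M)$.
\owari

Together with Proposition \ref{prop:model}, this proves Theorem
\ref{thm:main} (i).

\subsection{Cells attached to the hyperplane section}

Call a subcomplex of $Q$ {\it saturated} if it contains the partner of each of
its noncritical cubes. Each $Q^k$ is saturated.

\begin{Lemma}
\label{lem:retract}
Let $Y'\subset Y$ be saturated subcomplexes such that $Y\setminus Y'$
contains no critical cube. There is a strong deformation retraction
$R_t$ $(0\leq t\leq1)$ of $Y$ onto $Y'$ that moves $x$ along the broken line
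$x,\kappa(x),\kappa^2(x),\ldots$ up to the first iterate in $Y'$. It
satisfies $r\circ R_t=r$.
\end{Lemma}

\pf
Take partners $c\supset d$ of greatest height in $Y\setminus Y'$. By Lemma
\ref{lem:height}, and since $Y'$ is a subcomplex, no other cube of $Y$
contains $d$. Collapse $c$ along the rays of the projection
(\ref{eq:kappa}), on which $r$ is constant, and repeat.
\owari

Let $k\geq1$. Let $Y$ consist of $Q^{k-1}$, the cubes of $Q^k$ of dimension
less than $k$, and their partners. This is a saturated subcomplex, and by
Theorem \ref{thm:crit} the lemma applies with $Y'=Q^{k-1}$. For
$I\in\nbc_k$, identify $c_I$ with $[-1,1]^k$ by the coordinates
$(y_i)_{i\in I}$ in increasing order. Extend the inclusion of $c_I$ to a map
$\tilde\sigma_I:D^k=[-2,2]^k\to Q^k$ by
$$
\tilde\sigma_I((1+t)x)=R_t(x)\qquad(x\in\partial c_I,\ 0\leq t\leq1).
$$
The cell associated with $I$ is
$$
\sigma_I=\iota\circ\tilde\sigma_I:(D^k,\partial D^k)\longrightarrow
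(\M^k,\M^{k-1}).
$$
Its center is $\sigma_I(0)=p_I$. The $0$-cell $\sigma_\emptyset$ is the
point $\calF^0$.

\begin{Thm}
\label{thm:lef}
The inclusion of $\M^{k-1}$ and the maps $\sigma_I$ define a homotopy equivalence
$$
\M^{k-1}\cup_{(\partial\sigma_I)}\coprod_{I\in\nbc_k}D^k
\longrightarrow\M^k .
$$
\end{Thm}

\pf
By Proposition \ref{prop:model} and the gluing theorem, it suffices to prove
the same statement for $Q^{k-1}$, $\tilde\sigma_I$ and $Q^k$. Compose with the
equivalence $r:Q^k\to X^k$. On $Q^{k-1}$ we obtain the equivalence with
$X^{k-1}$. Since $r\circ R_t=r$, the map $r\circ\tilde\sigma_I$ is the
characteristic map of the cell $c_I$ of $X$, preceded by the collapse of a
collar. So the composite is a homotopy equivalence, again by gluing.
\owari

This proves Theorem \ref{thm:main} (ii).

\section{Twisted minimal chain complexes}
\label{sec:twist}

\subsection{The boundary map}

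Let $\calL$ be a local system of modules on $\M$, of any rank and over any
ring. By Theorem \ref{thm:lef},
$$
\calC_k=H_k(\M^k,\M^{k-1};\calL)=
\bigoplus_{I\in\nbc_k}\calL_{p_I}\otimes[\sigma_I].
$$

\begin{Def}
\normalfont
Let $I\in\nbc_k$ and $J\in\nbc_{k-1}$. A {\it pivot walk} $\gamma:I\to J$ is a
sequence of cubes
$$
c_I=c^0,\ d^0,\ c^1,\ d^1,\ \ldots,\ c^m,\ d^m=c_J\qquad(m\geq0)
$$
of dimensions alternately $k$ and $k-1$, such that $d^i$ is a facet of $c^i$,
$c^{i+1}=(d^i)^*$ and $d^{i+1}\neq d^i$. Each step has the form
$w\to w+\delta e_j$ with $\delta=\pm1$, and we give it the sign
\begin{equation}
\label{eq:sign}
\delta\cdot(-1)^{\#\{i<j\,\mid\,w_i\text{ is even}\}}.
\end{equation}
Let $\sign(\gamma)$ be the product of the signs of all steps. Let
$\calL_\gamma:\calL_{p_I}\to\calL_{p_J}$ be parallel transport along the
broken line $p_I,p(d^0),\ldots,p(d^m)$.
\end{Def}

The broken line lies in $\M$, because its segment ending at $p(d^i)$ starts at
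$p(c^i)$ and so lies in $P_{d^i}$. There are finitely many pivot walks, since
the heights of the $d^i$ strictly decrease.

\begin{Thm}
\label{thm:boundary}
For $I\in\nbc_k$ and $a\in\calL_{p_I}$,
$$
\partial(a\otimes[\sigma_I])=\sum_{J\in\nbc_{k-1}}\ \sum_{\gamma:I\to J}
\sign(\gamma)\,\calL_\gamma(a)\otimes[\sigma_J].
$$
\end{Thm}

\pf
The cellular chain complex of $Q$ with coefficients in $\iota^*\calL$ is
$\bigoplus_c\calL_{p(c)}\otimes c$, with
$$
\partial(a\otimes c)=\sum_d[c:d]\,\calL_{c,d}(a)\otimes d .
$$
Here $d$ runs over the facets of $c$, the incidence number $[c:d]$ is the
sign (\ref{eq:sign}) of the step $c\to d$, and $\calL_{c,d}$ is transport
along the segment from $p(c)$ to $p(d)$. The reverse step $d\to c$ has
sign $-[c:d]$.

Transfer $\iota^*\calL$ to $X$ by the equivalence $r$. By the proof of
Theorem \ref{thm:lef}, the cellular chain complex of $X$ is identified with
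$\calC_\bullet$, and the chain map $r_*$ sends $a\otimes c_I$ to
$a\otimes[\sigma_I]$. Hence
\begin{equation}
\label{eq:first}
\partial(a\otimes[\sigma_I])=
\sum_d[c_I:d]\,r_*(\calL_{c_I,d}(a)\otimes d).
\end{equation}
Let $c\supset d$ be partners. Since $r$ maps $c$ into a skeleton of
smaller dimension, $r_*(a\otimes c)=0$. Therefore
$r_*\partial(a\otimes c)=0$. As $p(c)=p(d)$, this says
\begin{equation}
\label{eq:rec}
r_*(a\otimes d)=-[c:d]\sum_{d'\neq d}[c:d']\,
r_*(\calL_{c,d'}(a)\otimes d').
\end{equation}
Substitute (\ref{eq:rec}) repeatedly in (\ref{eq:first}). By Lemma
\ref{lem:height} the process stops. Each branch ends either at a cube whose
partner is one of its facets, and contributes zero, or at a critical cube.
The branches of the second kind are the pivot walks.
\owari

This proves Theorem \ref{thm:main} (iii).

\subsection{Rank one local systems and an example}

In rank one, only the walk in $(\bbZ/8)^n$ is needed.

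\begin{Cor}
\label{cor:rank1}
Let $\calL$ have rank one, with monodromy $\tau_j^8$ around $H_j$. For
suitable generators of the fibers $\calL_{p_I}$, the coefficient of
$[\sigma_J]$ in $\partial[\sigma_I]$ is
$$
\sum_{\gamma:I\to J}\ \prod_{(w\to w+\delta e_j)\in\gamma}
(-1)^{\#\{i<j\,\mid\,w_i\text{ is even}\}}\,\delta\,\tau_j^{\delta}.
$$
\end{Cor}

\pf
Compare the inclusion $Q\subset\bbT$ with the map
$x\mapsto(\frac4\pi\arg\alpha_j(\iota(x)))_j$. On a barycentric simplex with
smallest member $d$, the $j$-th coordinates of both are within distance $1$ of
$d_j$. They are never antipodal, so the two maps are homotopic. Thus
$\iota^*\calL$ is isomorphic to the restriction of the local system on $\bbT$
whose transport along a step $\delta e_j$ is $\tau_j^\delta$.
\owari

\begin{Example}
\normalfont
Let $\ell=n=1$ and $\alpha_1=z_1-1$. Then $c_{\{1\}}=0$ and $c_\emptyset=5$.
Rule (b) gives the pairs $\{1,2\}$, $\{3,4\}$ and $\{6,7\}$, with lowest
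points $1+\ii\eps$, $0$ and $1-\ii\eps$. The pivot walks are $0,1,2,3,4,5$
and $0,7,6,5$. Hence
$$
\partial[\sigma_{\{1\}}]=(\tau_1^5-\tau_1^{-3})[\sigma_\emptyset]
=\tau_1^{-3}(\tau_1^8-1)[\sigma_\emptyset].
$$
\end{Example}

We have no polynomial bound for the number of walks. However, they need not
be listed. The map $\partial:\calC_k\to\calC_{k-1}$ is obtained by evaluating
(\ref{eq:rec}) at most once for each cube of $Q^k$, in order of increasing
height.

\begin{Prop}
If the $\alpha_i$ are multiplied by generic complex numbers of modulus one,
then $Q^k$ has $O(n^{2k})$ cubes. The implied constant depends only on $k$.
\end{Prop}

\pf
Fix $2k+1$ indices. Consider the choices of their phases for which all these
$\alpha_i$ take values in $\bbR\cup\ii\,\bbR$ at a common point of $\M^k$.
They form a finite union of smooth images of $\M^k$ in a $(2k+1)$-torus,
hence a null set. So for generic phases each $z\in\M^k$ lies in at most
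$3^{2k}$ sets $U_c$. These sets depend only on the face containing $z$ of
the real arrangement $\{\re\alpha_i=0\},\{\im\alpha_i=0\}$ in
$\calF^k\cong\bbR^{2k}$, and there are $O(n^{2k})$ faces.
\owari

\section{Real arrangements}
\label{sec:real}

\subsection{Cells and chambers}

In this subsection and the next, the $\alpha_i$ and the $z_k$ have real
coefficients. Let $\ch_k$ be the set of chambers in $\bbR^\ell$ that meet
$\calF^k$ but not $\calF^{k-1}$. Then $|\ch_k|=b_k(\M)$
\cite[Proposition 2.3.2]{yos}. Fix $k\geq1$ with $\ch_k\neq\emptyset$, and put
$$
Z=\bigcup_{C\in\ch_k}C\cap\calF^k .
$$
This is a closed submanifold of $\M^k$ of real codimension $k$. For
$C\in\ch_k$, the cell $\sigma_C:(D^k,\partial D^k)\to(\M^k,\M^{k-1})$ of
\cite[\S5.2]{yos} meets $Z$ only at its center, transversally, at a point
of $C$. This is the only property of $\sigma_C$ that we use.

The $u_{I,i}$ are real, so $m_{I,i}\in\{0,4\}$ and $p_I$ is a real point. Let
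$C(I)$ be the chamber containing it.

\begin{Thm}
\label{thm:real}
The map $I\mapsto C(I)$ is a bijection $\nbc_k\to\ch_k$. Up to orientation,
$\sigma_I$ and $\sigma_{C(I)}$ are homotopic as maps of pairs, and they
define the same classes in $\calC_k$ for every local system.
\end{Thm}

\pf
{\it Step 1.} On $C(I)\cap\calF^k$ all terms of (\ref{eq:h}) are positive,
so $C(I)\in\ch_k$. All points of a chamber lie in the same sets $U_c$. So if
$p(c)$ lies in a chamber $C$, it is the lowest point of $C\cap\M_\eps$. In
particular $C(I)$ determines $p_I$, and hence $I=T(p_I)$. By counting,
$I\mapsto C(I)$ is bijective. It also follows that $p(c)\in Z$ if and only if
$c$ belongs to one of the sets
$$
B_I=\{c\mid p(c)=p_I\},\qquad I\in\nbc_k .
$$

{\it Step 2.} We claim that $U_c\cap\calF^k\subset C(I)$ for $c\in B_I$. By
convexity it suffices to exclude a non-real point $w\in U_c\cap\calF^k$, and
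we may take $w$ close to $p_I$. Change the real part of $w$ slightly to get
$w'\in\calF^k$ with $\|\alpha_i(w')\|=\eps^i$ for $i\in I$. No $\im\alpha_j$
has changed, and no $\re\alpha_j$ has changed sign. So $w'\in P_c$, by Lemma
\ref{lem:tube} (ii). But
$$
0<h_I(w')=h_I(p_I)-\sum_{i\in I}|u_{I,i}|\,|\im\alpha_i(w)|<h_I(p_I),
$$
contrary to $p(c)=p_I$.

{\it Step 3.} Put $Q'=Q^k\setminus\bigcup_IB_I$. By Steps 1 and 2, it
consists of the cubes with $U_c\cap\calF^k\not\subset Z$, and both $Q'$ and
$Q'\cup B_I$ are saturated subcomplexes. No $\im\alpha_j$ takes both signs on
$U_c$. So a convex combination with positive weights of points of
$U_c\cap\calF^k$ is real only if all these points are real, and then they lie
in one chamber. Hence $(U_c\cap\calF^k)\setminus Z$ is convex. The proof of
Proposition \ref{prop:model} now shows that $\iota:Q'\to\M^k\setminus Z$ is a
homotopy equivalence. By Lemma \ref{lem:retract}, $Q'$ deformation retracts
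onto $Q^{k-1}$. Thus $\M^{k-1}\hookrightarrow\M^k\setminus Z$ is a homotopy
equivalence, and we may compare the cells as maps into
$(\M^k,\M^k\setminus Z)$. There $\sigma_{C(I)}$ is homotopic to a small disk
normal to $Z$ at $p_I$.

{\it Step 4.} The image of $\tilde\sigma_I$ lies in $Q'\cup B_I$. Let
$O=D^k\setminus\tilde\sigma_I^{-1}(Q')$. This is an open subset of the
interior of $D^k$ containing $\sigma_I^{-1}(Z)$. It is star-shaped about $0$,
since a path $R_t(x)$ that enters $Q'$ stays there. Restrict $\sigma_I$ to
a closed star-shaped ball in $O$ whose interior contains the compact set
$\sigma_I^{-1}(Z)$.

For $x\in O$, the points $\sigma_I(x)$ and $p_I$ lie in a common set
$U_c\cap\calF^k$. So we can shrink the restricted map linearly towards $p_I$
inside $\M^k$. By the remark on convex combinations in Step 3, its boundary
stays outside $Z$. We arrive at a map into a small ball about $p_I$, whose
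homotopy class is determined by its degree $n_I$ in the direction normal to
$Z$. The $\sigma_I$ form a basis of
$H_k(\M^k,\M^k\setminus Z;\bbZ)$, and so do the normal disks. Hence
$n_I=\pm1$, and $\sigma_I$ is homotopic to a normal disk at $p_I$. The
homotopies can be chosen to keep the centers in $C(I)$, which gives the
assertion on local coefficients.
\owari

This proves Theorem \ref{thm:main} (iv).

\subsection{The degree map}

By Theorem \ref{thm:real}, for a real arrangement the sum over pivot walks
reduces to the formula of \cite[\S6.4]{yos}. In that formula the coefficient of
$[\sigma_{C'}]$ in $\partial[\sigma_C]$ is $\pm\deg(C,C')$ times the difference
of two parallel transports. We now compute this integer.

We recall the definition in the form given in \cite[\S2.2]{by}. Let
$k\geq2$, $C\in\ch_k$, $C'\in\ch_{k-1}$ and $F=\calF^{k-1}\cap\bbR^\ell$. Let
$D\subset F$ be a closed ball whose interior contains all vertices of
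$\calA\cap F$. Take a vector field $\xi$ on $D$ that points inward along
$\partial D$ and that, along each $H\in\calA$, points strictly to the side of $H$
containing $C$. Put $P=\overline{C'}\cap F$. Then $\deg(C,C')$ is the degree
of $\xi/|\xi|$ on $\partial(P\cap D)$, that is, the Brouwer degree of $\xi$
on $P\cap D$.

\begin{Thm}
\label{thm:deg}
We have
$$
\deg(C,C')=\sum_G(-1)^{k-1-\dim G},
$$
where $G$ runs over the nonempty bounded faces of $P$, including $P$ if it is
bounded, that lie in no hyperplane separating $C$ from $C'$.
\end{Thm}

\pf
For a face $G$ of $P$, let $T_G\subset F$ be the intersection of the closed
half-spaces containing $P$ that are bounded by the hyperplanes $H\supset G$.
The Brianchon--Gram identity \cite{br} states that the indicator function of
a polytope is the sum of $(-1)^{\dim G}1_{T_G}$ over its nonempty faces.
The polyhedron $P$ has a vertex, so we can truncate it to a polytope by a
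half-space containing $D$ in its interior. Each unbounded face gives two faces
of the truncation, whose terms cancel on $D$. Thus
$$
1_P=\sum_{G\text{ bounded}}(-1)^{\dim G}\,1_{T_G}\qquad\mbox{on }D.
$$
The field $\xi$ has no zeros on the hyperplanes or on $\partial D$, so its
degree is additive over chambers. It remains to find the degree on
$T_G\cap D$ for a bounded face $G$.

Since $F$ is transverse to the intersection of the hyperplanes $H\supset G$,
there is a point $q$ near $G$, in the interior of $D$, that lies on the same
side of each of them as $C$. On $\partial(T_G\cap D)$, the linear homotopy
from $\xi$ to the field $x\mapsto q-x$ has no zeros. The latter is a
pointing field in the sense of \cite{by}. Its degree is $(-1)^{k-1}$ if
$q\in T_G$, and $0$ otherwise. Finally, $q\in T_G$ means that no hyperplane
$H\supset G$ separates $C$ from $C'$.
\owari

\subsection{The two-term formula does not extend}

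In rank one, with monodromy $t_i=q_i^2$, the formula of \cite{yos} has the
following shape. Each cell $\sigma$ carries a subset $S(\sigma)\subset[n]$,
namely the set of hyperplanes separating its chamber from a fixed one. The
coefficient of $\sigma'$ in $\partial\sigma$ is an integer multiple of
$q^S-q^{-S}$, where $S$ is the symmetric difference of $S(\sigma)$ and
$S(\sigma')$, and $q^S=\prod_{i\in S}q_i$. The elements $q^{S(\sigma)}\sigma$
span the complex with coefficients in
$\Lambda=\bbZ[t_1^{\pm1},\ldots,t_n^{\pm1}]$. Any complex of this shape has
an automorphism that is semilinear for $t_i\mapsto t_i^{-1}$. It is induced
by $q_i\mapsto q_i^{-1}$ and $\sigma\mapsto(-1)^{\dim\sigma}\sigma$.

Let $G_+$ and $G_-$ be the fundamental groups of the complements of the two
complex conjugate MacLane arrangements of eight projective lines. Rybnikov
\cite{ryb} (see also \cite{accm}) showed that their quotients by the fourth
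term of the lower central series admit no isomorphism sending the homology
class of each meridian to that of the corresponding meridian.

\begin{Prop}
For a MacLane arrangement with one line at infinity, the twisted minimal
chain complex over $\Lambda$ has no automorphism that is semilinear for
$t_i\mapsto t_i^{-1}$. So it has the above shape in no basis.
\end{Prop}

\pf
Put $G=G_+$, so that $H_1(\calC_\bullet)=G'/G''$. The class of the extension
$G/G''$ in $H^2(G/G';G'/G'')=\mathrm{Ext}^2_\Lambda(\bbZ,G'/G'')$ is that of
$$
0\to H_1(\calC_\bullet)\to\calC_1/\partial\calC_2\to\calC_0\to\bbZ\to0 .
$$
A semilinear automorphism, with its sign chosen to induce the identity on
$\bbZ$, preserves this class. So $G/G''$ has an automorphism inducing $-1$ on
$G/G'$. Complex conjugation also reverses the meridians. Composing the two
gives an isomorphism $G_+/G_+''\to G_-/G_-''$ that preserves their classes.
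Since $G''$ lies in the fourth term of the lower central series, this
contradicts Rybnikov's theorem.
\owari

We do not know whether some other short formula can replace the sum over
pivot walks for all complex arrangements.

\section{Appendix}

The $2$-skeleton of $X$ gives a presentation of the fundamental group. Orient
each edge $d$ of $Q$ by its increasing coordinate. Define a word $w(d)$ in
letters $g_1,\ldots,g_n$ by induction on the height:
\begin{itemize}
\item $w(c_{\{i\}})=g_i$.
\item $w(d)=1$ if $d^*$ is a vertex.
\item If $d^*$ is a square, $w(d)$ is the word read along its other three
sides, from the initial to the terminal vertex of $d$.
\end{itemize}
Here an edge traversed backwards contributes the inverse of its word. By
(\ref{eq:kappa}), $w(d)$ represents the loop $r(d)$ in $X^1$. Let
$w(\partial c_I)$ be the word read around the square $c_I$. Theorem
\ref{thm:cw} and Proposition \ref{prop:model} give the following.

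\medskip\noindent
{\bf Theorem 8.0.1} {\it For every complex arrangement,}
$$
\pi_1(\M)\cong\langle g_1,\ldots,g_n\mid w(\partial c_I),\ I\in\nbc_2\rangle,
$$
{\it and the $2$-complex of this presentation is homotopy equivalent to a
generic plane section of $\M$ when $\ell\geq2$.}

\end{document}
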